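\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title{A short proof of partial regularity for suitable weak solutions to the
multi-dimensional generalized magnetohydrodynamics equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the partial regularity theorems of Ren, Wang and Wu for the
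fractional MHD equations in $\R^n$, $n=2,3$, including the endpoint $\alpha=3/4$ in three
dimensions and forces in a parabolic Morrey space. The proof rests on a linear Gronwall
inequality across scales, which holds without any smallness assumption. The
$\varepsilon$-regularity criterion at one scale and the criterion of
Caffarelli--Kohn--Nirenberg type both follow directly from it. The same tools give criteria
in terms of the velocity alone for the whole range of $\alpha$.
\end{abstract}

\section{Introduction}

This paper is about the generalized magnetohydrodynamics (MHD) system
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&u_t+(-\Delta)^\alpha u+u\cdot\nabla u-h\cdot\nabla h+\nabla p=f,\\
&h_t+(-\Delta)^\alpha h+u\cdot\nabla h-h\cdot\nabla u=0,\\
&\dv u=\dv h=0
\end{aligned}\right.
\end{equation}
for a velocity $u$, a magnetic field $h$ and a total pressure $p$ in $\R^n$, driven by a
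divergence-free force $f$. We assume throughout that
\[
n\in\{2,3\},\qquad 1/2<\alpha<1,\qquad \alpha\ge n/4,
\]
and we write $w=(u,h)$ and $\sigma=2\alpha-1\in(0,1)$.

For $h=0$ and $\alpha=1$ one recovers the Navier--Stokes equations, whose partial regularity
theory is due to Scheffer \cite{Sch} and to Caffarelli, Kohn and Nirenberg \cite{CKN}. That
theory has been reproved by compactness \cite{Lin,LS,LW}, by De Giorgi's method \cite{Va}, by
direct decay estimates \cite{Ku,Wolf} and by weak-strong uniqueness \cite{ABP}. He and Xin
\cite{HX} carried it over to the classical MHD equations. Wang and Zhang \cite{WZ} then showed
that criteria in scaled mixed norms, of the kind found in \cite{GKT}, need only be imposed on
the velocity.

For fractional dissipation the local energy inequality is written with the
Caffarelli--Silvestre extension \cite{CS}. Tang and Yu \cite{TY} used it to treat the
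three-dimensional Navier--Stokes equations with $3/4<\alpha<1$; see \cite{KO} for higher
regularity and \cite{CDM} for $\alpha>1$. The endpoint $\alpha=3/4$ was reached by Chen and
Wei \cite{CW} and by Ren, Wang and Wu \cite{RWW}. The paper \cite{RWW} covers the system
\eqref{MHD} in the full range above, and our aim is to simplify its proofs.

Let $w^*$ be the extension of $w$. The extension and suitable weak solutions are recalled in
Section~\ref{sec2}, and the cylinders $Q$, $Q^*$ are defined at the end of this section. For
$\gamma>0$ we measure the force by
\[
\|f\|_{\gamma,\Omega}=\sup_{Q(z,r)\subset\Omega}r^{2\alpha-\gamma}
\Big(\fint_{Q(z,r)}|f|^{3/2}\Big)^{2/3}.
\]

\begin{theorem}\label{thm1}
There is $\varepsilon_1=\varepsilon_1(n,\alpha,\gamma)>0$ with the following property. If
$(u,h,p)$ is a suitable weak solution of \eqref{MHD} on a time interval containing $(-1,0)$ and
\begin{equation}\label{N}
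\begin{aligned}
N:={}&\sup_{-1<t<0}\int_{B(1)}|w|^2+\iint_{Q^*(1)}y^{1-2\alpha}|\nabla^*w^*|^2\\
&+\|p-\overline p_{B(1)}\|_{L^{3/2}(Q(1))}+\|f\|_{\gamma,Q(1)}\le\varepsilon_1,
\end{aligned}
\end{equation}
then $|u|^2+|h|^2\le1$ almost everywhere in $Q(1/2)$.
\end{theorem}

\begin{remark}\label{rem1}
This contains \cite[Theorem 1.1]{RWW}, where the conclusion is stated on $Q(1/8)$. The
pressure term in \eqref{N} is at most $2\|p\|_{L^{3/2}(Q(1))}$. For $\alpha<3/4$ the force in
\cite{RWW} lies in $L^q$ with $q>(n+2\alpha)/2\alpha$, and H\"older's inequality gives
$\|f\|_{\gamma,\Omega}\le C\|f\|_{L^q(\Omega)}$ with $\gamma=2\alpha-(n+2\alpha)/q>0$. For
$\alpha\ge3/4$ it lies in the Morrey space $M_{2\alpha,\gamma}$, with norm
$\sup_{z,r}r^{2\alpha-\gamma}(\fint_{Q(z,r)}|f|^{2\alpha})^{1/2\alpha}$. This norm dominates ours
because $2\alpha\ge3/2$. The threshold depends on the exponent of the force in \cite{RWW} as well.
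\end{remark}

In the next two theorems, $(u,h,p)$ is a suitable weak solution on an interval $\I$ that
contains $(-\delta,0)$ for some $\delta>0$, and $\|f\|_{\gamma,\R^n\times\I}<\infty$ for some
$\gamma>0$. The origin is called \emph{regular} if $w$ is bounded on
$U\cap(\R^n\times\I)$ for some neighbourhood $U$ of $(0,0)$.

\begin{theorem}\label{thm2}
There is $\varepsilon_2=\varepsilon_2(n,\alpha)>0$ such that the origin is regular whenever
\[
\limsup_{r\to0}E_*(r)\le\varepsilon_2,\qquad\text{where}\quad
E_*(r)=\frac1{r^{n+2-4\alpha}}\iint_{Q^*(r)}y^{1-2\alpha}|\nabla^*w^*|^2 .
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{RWW}. By the covering argument of \cite{CKN}, it implies that the
singular set has vanishing $(n+2-4\alpha)$-dimensional parabolic Hausdorff measure.
\end{remark}

Theorems \ref{thm1} and \ref{thm2} are the main results of \cite{RWW}. With little extra work
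we also obtain velocity criteria. Put
$E_{q,\ell}(g,r)=r^{\sigma-n/\ell-2\alpha/q}\|g\|_{L^q_tL^\ell_x(Q(r))}$.

\begin{theorem}\label{thm3}
Let $1\le q,\ell\le\infty$ and $n/\ell+2\alpha/q\le2\alpha$. There are positive constants
$\varepsilon_3(n,\alpha,q)$ and $\varepsilon_4(n,\alpha,M)$ such that the origin is regular in
each of the following cases:
\begin{enumerate}[(1)]
\item $q>1$ and $\limsup_{r\to0}E_{q,\ell}(u,r)\le\varepsilon_3$;
\item $(q,\ell)=(1,\infty)$, $\limsup_{r\to0}E_{q,\ell}(h,r)\le M$ and
$\limsup_{r\to0}E_{q,\ell}(u,r)\le\varepsilon_4$.
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $q=\ell=3$ gives \cite[Theorem 1.3]{RWW}. For $q>1$, part (1) removes the
hypothesis on $h$ from \cite[Theorem 1.4(1)]{RWW}, and it removes the restrictions
$\alpha>(n+4)/8$ and $\ell>n/(4\alpha-n)$ from \cite[Theorem 1.4(2)]{RWW}. The wording of the
latter does not explicitly exclude $(q,\ell)=(1,\infty)$. For that pair the argument would
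need a Calder\'on--Zygmund estimate in $L^1$, and we obtain it only under the bound on $h$.
\end{remark}

Here is the idea. Let $A_k$ be the local energy at scale $2^{-k}$ divided by $2^{-kn}$. After
constants are subtracted, the energy flux at each scale is bounded by the energy times the
square root of the scaled dissipation. We regard the last factor as a \emph{coefficient}. The
local energy inequality is then linear in the energy, and Gronwall's lemma gives
\begin{equation}\label{intro}
A_k^{1/2}\le C\cdot(\text{data at scale }1)\cdot\exp\Big(C\sum_{j<k}E_*(2^{-j})^{1/2}\Big)
\end{equation}
for every suitable weak solution. If $A_j\le1$ at the earlier scales, the sum is dominated by
a geometric series, and Theorem \ref{thm1} follows. If $E_*$ is small at all scales, then $A_k$
grows more slowly than scaling allows, and Theorem \ref{thm2} follows. In \cite{RWW} the first
theorem needs an induction on velocity and pressure together, and the second needs a separate
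nonlinear iteration with another test function and another pressure norm.

The proof of \eqref{intro} is short for three reasons. First, the extended fractional heat
kernel is an average of Gaussians. This gives the bounds we need at once, in place of the
singular integral estimates of \cite[Proposition 3.1]{RWW} and the two-sided and H\"older
kernel bounds on which they rely. Second, the test function is radial in $x$, so constants can
be subtracted from the flux on each dyadic shell without a partition of unity. Third, one
telescoping estimate for the pressure replaces the five estimates of
\cite[Lemmas 2.2 and 2.3]{RWW}. No compactness is used, and $\alpha=n/4$ is not a special case.

Several ingredients are borrowed. Testing with a backward heat kernel, summing over dyadic
shells and subtracting means from the flux go back to \cite{Sch,CKN}. The extended kernel was
used as a test function in \cite{TY,RWW}, which are the works closest to this one, and the
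cancellation in the magnetic flux appears in \cite{RWW}. A discrete Gronwall argument over
scales was used for one-component regularity criteria by Wang, Wu and Zhang \cite{WWZ},
following Chae and Wolf \cite{ChW}. The Gaussian representation of the Poisson kernel is in
\cite{ST}, and the telescoping follows X.-J. Wang's proof of the Schauder estimates \cite{XJW}.
What we add is the reduction of both main theorems to \eqref{intro}, with its short derivation.
No lemma of \cite{TY,RWW} is assumed.

Section \ref{sec2} contains the definitions and three lemmas. In Section \ref{sec3} we prove
\eqref{intro} and Theorem \ref{thm1}, and in Section \ref{sec4} the other two theorems. Two
standard trace inequalities are proved in the appendix.

\medskip\noindent
\textbf{Notations:} For $z=(x,t)$, let $B(x,r)$ be the open ball and
\[
Q(z,r)=B(x,r)\times(t-r^{2\alpha},t),\qquad
Q^*(z,r)=B(x,r)\times(0,r)\times(t-r^{2\alpha},t).
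\]
The centre is omitted when it is the origin, and $B^*(r)=B(r)\times(0,r)$. We put
\[
r_k=2^{-k},\quad B_k=B(r_k),\quad I_k=(-r_k^{2\alpha},0),\quad Q_k=Q(r_k),\quad Q_k^*=Q^*(r_k).
\]
The spatial mean of $g$ over a ball $B$ is $\overline g_B$, and
$\overline g_k=\overline g_{B_k}$. Norms with an index $k$ are \emph{averaged}:
\[
|g|_{\ell;k}=\Big(\fint_{B_k}|g|^\ell\Big)^{1/\ell},\qquad
\|g\|_{q,\ell;k}=\Big(\fint_{I_k}|g(t)|_{\ell;k}^q\,dt\Big)^{1/q},\qquad
[g]_{q,\ell;k}=\|g-\overline g_k\|_{q,\ell;k},
\]
with the usual meaning for infinite exponents. If $q=\ell$ we write the exponent once. Note
that $[g]_{q,\ell;k}\le2\|g-c(t)\|_{q,\ell;k}$ for every function $c(t)$. The operators
$\nabla^*$ and $\Div$ act in $(x,y)\in\R^{n+1}_+$, and $2^*=2n/(n-2\alpha)$. Suprema are
essential, and sums start at $0$. Constants $C$ depend only on $n$, $\alpha$ and the Lebesgue
exponents in use.

\section{Preliminaries}\label{sec2}

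The extension of a function $v$ on $\R^n$ is $v^*(\cdot,y)=P_y*v$, where
$P_y(x)=c\,y^{2\alpha}(|x|^2+y^2)^{-(n+2\alpha)/2}$ has integral one. By \cite{CS} there is
$\kappa=\kappa(\alpha)>0$ such that
\begin{equation}\label{CS}
\Div(y^{-\sigma}\nabla^*v^*)=0,\qquad
(-\Delta)^\alpha v=-\kappa\lim_{y\to0}y^{-\sigma}\partial_yv^*,
\end{equation}
the limit being uniform if $v$ has all derivatives in $L^2$. Moreover, for every $V$ with trace $v$,
\begin{equation}\label{min}
\|(-\Delta)^{\alpha/2}v\|_{L^2}^2=\kappa\int_{\R^{n+1}_+}y^{-\sigma}|\nabla^*v^*|^2
\le\kappa\int_{\R^{n+1}_+}y^{-\sigma}|\nabla^*V|^2 .
\end{equation}
For $v\in H^\alpha(\R^n)$ we have the following inequalities, proved in Appendix \ref{app}:
\begin{align}
\int_{B^*(1)}y^{-\sigma}|v^*|^2&\le C\int_{B(1)}|v|^2+C\int_{B^*(1)}y^{-\sigma}|\nabla^*v^*|^2,
\label{tr1}\\
|v-\overline v_k|_{2^*;k}^2&\le Cr_k^{2\alpha-n}\int_{B^*(r_k)}y^{-\sigma}|\nabla^*v^*|^2 .
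\label{tr2}
\end{align}

We use the notion of solution of \cite{RWW}, written in terms of the energy flux
\[
J=(|w|^2+2p)\,u-2(u\cdot h)\,h .
\]

\begin{definition}
Let $\I$ be an open interval and $f\in L^{3/2}_{\rm loc}$. A \emph{suitable weak solution} on
$\I$ is a distributional solution of \eqref{MHD} with
$w\in L^\infty(\I;L^2)\cap L^2(\I;\dot H^\alpha)$ and $p\in L^{3/2}(\R^n\times\I)$ such that, for
every test function $\varphi(x,y,t)\ge0$ and almost every $t$,
\begin{equation}\label{LEI}
\begin{aligned}
&\int_{\R^n}|w(t)|^2\varphi(t)+2\kappa\int^t\!\!\int_{\R^{n+1}_+}y^{-\sigma}|\nabla^*w^*|^2\varphi
\le\kappa\int^t\!\!\int_{\R^{n+1}_+}|w^*|^2\Div(y^{-\sigma}\nabla^*\varphi)\\
&\qquad+\int^t\!\!\int_{\R^n}|w|^2\Big(\partial_t\varphi
+\kappa\lim_{y\to0}y^{-\sigma}\partial_y\varphi\Big)
+\int^t\!\!\int_{\R^n}\big(J\cdot\nabla\varphi+2u\cdot f\,\varphi\big).
\end{aligned}
\end{equation}
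In integrals over $\R^n$, $\varphi$ is evaluated at $y=0$.
\end{definition}

Test functions are compactly supported in $\overline{\R^{n+1}_+}\times\I$, smooth for $y>0$ and
$C^1$ up to $y=0$, with smooth trace. We require that $y^{-\sigma}\partial_y\varphi$ converge
uniformly as $y\to0$ and that $y^\sigma\Div(y^{-\sigma}\nabla^*\varphi)$ be bounded. It would be
equivalent to allow only smooth functions that are even in $y$. Indeed, an integration by parts
turns the two terms with $\kappa$ on the right of \eqref{LEI} into
$-\kappa\int^t\!\int y^{-\sigma}\nabla^*|w^*|^2\cdot\nabla^*\varphi$. Only first derivatives of
$\varphi$ remain, so one can reflect and mollify. Since values after time $t$ do not enter
\eqref{LEI}, no cut-off is needed at the right end of $\I$.

The solution \emph{rescaled from} $Q(z_0,r)$ is $(r^\sigma w,\,r^{2\sigma}p,\,r^{\sigma+2\alpha}f)$
evaluated at $(x_0+rx,\,t_0+r^{2\alpha}t)$. It is again suitable. Rescaling preserves $E_*$ and
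$E_{q,\ell}$ at corresponding radii, and multiplies the norm of the force by $r^{\sigma+\gamma}$.

From now on let $\I\supset(-1,0)$, and define
\[
A_k=r_k^{-n}\Big(\sup_{I_k}\int_{B_k}|w|^2+\iint_{Q_k^*}y^{-\sigma}|\nabla^*w^*|^2\Big),\qquad
E_k=E_*(r_k),\qquad F_k=r_k^{2\alpha}\|f\|_{3/2;k}.
\]
These numbers are finite. Since $n+2-4\alpha=n-2\sigma$,
\begin{equation}\label{EA}
E_k\le r_k^{2\sigma}A_k,\qquad F_k\le r_k^\gamma\|f\|_{\gamma,Q(1)} .
\end{equation}

\begin{lemma}\label{lem:sob}
If $q\ge2$ and $2\alpha/q+n/\ell\ge n/2$, then $\|w\|_{q,\ell;k}\le CA_k^{1/2}$. Moreover,
\begin{equation}\label{osc}
\|w\|_{3;k}\le CA_k^{1/2},\qquad r_k^\sigma[w\otimes w]_{3/2;k}\le CE_k^{1/2}A_k^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Averaging \eqref{tr2} over $I_k$ gives $[w]_{2,2^*;k}\le Cr_k^{-\sigma}E_k^{1/2}\le CA_k^{1/2}$.
Hence $\|w\|_{\infty,2;k}$ and $\|w\|_{2,2^*;k}$ are at most $CA_k^{1/2}$, and the first claim
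follows by interpolation. Since $\alpha\ge n/4$, it applies to $(q,\ell)=(3,3)$ and $(6,12/5)$,
and also $2^*\ge4$. From
$|w\otimes w-\overline w_k\otimes\overline w_k|\le(|w|+|\overline w_k|)\,|w-\overline w_k|$ we get
\[
[w\otimes w]_{3/2;k}\le4\|w\|_{6,12/5;k}\,[w]_{2,4;k}\le CA_k^{1/2}r_k^{-\sigma}E_k^{1/2}.\qedhere
\]
\end{proof}

Taking the divergence in \eqref{MHD} gives $-\Delta p=\dv\dv T$ for almost every $t$, where
$T=u\otimes u-h\otimes h$. The operator $\mathcal R=(-\Delta)^{-1}\dv\dv$ is bounded on
$L^\ell(\R^n)$ for $1<\ell<\infty$, by the Calder\'on--Zygmund theorem \cite{Stein}.

\begin{lemma}\label{lem:p}
Let $1\le q\le\infty$, $1<\ell<\infty$ and $\lambda=2\alpha/q-1$. Then
\[
r_k^\lambda[p]_{q,\ell;k}\le C[p]_{q,\ell;0}+C\sum_{j<k}r_j^\lambda[w\otimes w]_{q,\ell;j}.
\]
\end{lemma}

\begin{proof}
Fix $k\ge1$ and a time. Put $\theta_j=|T-\overline T_j|_{\ell;j}$ and
$\theta_{-1}=|p-\overline p_0|_{\ell;0}$. The function
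$\pi_j=\mathcal R\big(1_{B_j}(T-\overline T_j)\big)$ satisfies $|\pi_j|_{\ell;j}\le C\theta_j$, and
$p-\pi_j$ is harmonic in $B_j$. With $\pi_{-1}=p-\overline p_0$, write
\[
p-\overline p_0=\pi_{k-1}+\sum_{j<k}g_j,\qquad g_j=\pi_{j-1}-\pi_j .
\]
Each $g_j$ is harmonic in $B_j$, so $|\nabla g_j|\le Cr_j^{-1}(\theta_{j-1}+\theta_j)$ on
$B_{j+1}\supset B_k$. Also $|\pi_{k-1}|_{\ell;k}\le C\theta_{k-1}$. Therefore
\[
r_k^{-1}|p-\overline p_k|_{\ell;k}\le C\theta_{-1}+C\sum_{j<k}r_j^{-1}\theta_j .
\]
Take the unaveraged $L^q(I_k)$ norm. Since $I_k\subset I_j$, we have
$\|\theta_j\|_{L^q(I_k)}\le Cr_j^{2\alpha/q}[w\otimes w]_{q,\ell;j}$, and likewise
$\|\theta_{-1}\|_{L^q(I_k)}\le[p]_{q,\ell;0}$.
\end{proof}

Let $\Gamma_\tau$ be the kernel of $e^{-\tau(-\Delta)^\alpha}$, and let
$G(x,y,\tau)=\Gamma_\tau^*(x,y)$ for $y\ge0$ and $\tau>0$. This function is continuous and radial
in $x$, and $G(rx,ry,r^{2\alpha}\tau)=r^{-n}G(x,y,\tau)$. By \eqref{CS},
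\begin{equation}\label{Geq}
\Div(y^{-\sigma}\nabla^*G)=0,\qquad
\partial_\tau G|_{y=0}=\kappa\lim_{y\to0}y^{-\sigma}\partial_yG .
\end{equation}

\begin{lemma}\label{lem:G}
With $\rho=\max\{|x|,y,\tau^{1/2\alpha}\}$,
\[
0<G\le C\rho^{-n},\qquad|\nabla_xG|\le C\rho^{-n-1},\qquad|\partial_yG|\le Cy^{-n-1}.
\]
\end{lemma}

\begin{proof}
Let $K_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$. Bochner's subordination formula \cite{SSV} says that
$\Gamma_\tau=\int K_s\,\mu_\tau(ds)$ for a probability measure $\mu_\tau$ on $(0,\infty)$. A change
of variables shows that $P_y=\int K_s\,\nu_y(ds)$ for the probability measure
$\nu_y=c\,y^{2\alpha}s^{-1-\alpha}e^{-y^2/4s}ds$. As $K_s*K_{s'}=K_{s+s'}$, the function
$G=P_y*\Gamma_\tau$ is an average of Gaussians. It is therefore positive, and it inherits the bounds
$|\nabla^jK_s(x)|\le C|x|^{-n-j}$, $j=0,1$, which are uniform in $s$. Since $P_y$ and
$\Gamma_\tau$ are probability densities, we also have
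\[
|\nabla_x^jG|\le\min\{\|\nabla^jP_y\|_\infty,\|\nabla^j\Gamma_\tau\|_\infty\}
\le C\max\{y,\tau^{1/2\alpha}\}^{-n-j},
\]
and $|\partial_yG|\le\|\partial_yP_y\|_\infty=Cy^{-n-1}$.
\end{proof}

\section{Induction arguments}\label{sec3}

We measure the flux modulo multiples of the divergence-free fields $u$ and $h$:
\[
\Phi_i=\inf_{c_1(t),\,c_2(t)}\fint_{Q_i}|J-c_1u-c_2h| .
\]

\begin{prop}\label{prop:energy}
For every $k\ge0$,
\begin{equation}\label{energy}
A_k\le CA_0+C\sum_{i<k}\big(r_i^\sigma\Phi_i+F_iA_i^{1/2}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $k\ge1$. Fix a smooth cut-off $\eta=\zeta(|x|)\zeta(y)\chi(t)$ with values in $[0,1]$. Here
$\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[\frac34,\infty)$, while $\chi=1$ for
$t\ge-2^{-2\alpha}$ and $\chi=0$ for $t\le-\frac34$. In \eqref{LEI} take
\[
\varphi=\eta\,G(x,y,r_k^{2\alpha}-t),\qquad t<0 .
\]
On $Q_k^*$ we have $\eta=1$, so by scaling
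\[
\varphi\ge r_k^{-n}\min\{G(x,y,\tau):|x|\le1,\ 0\le y\le1,\ 1\le\tau\le2\}\ge C^{-1}r_k^{-n}.
\]
It thus suffices to bound the right side of \eqref{LEI} by that of \eqref{energy}, for $t\in I_k$.

\emph{The linear terms.} By \eqref{Geq}, only derivatives of $\eta$ survive:
\begin{align*}
\Div(y^{-\sigma}\nabla^*\varphi)&=2y^{-\sigma}\nabla^*\eta\cdot\nabla^*G
+G\Div(y^{-\sigma}\nabla^*\eta),\\
\partial_t\varphi+\kappa\lim_{y\to0}y^{-\sigma}\partial_y\varphi&=G\,\partial_t\eta\qquad(y=0).
\end{align*}
The derivatives of $\eta$ vanish unless $\rho\ge1/2$, and $\partial_y\eta$ vanishes unless
$y\ge1/2$. By Lemma \ref{lem:G} the two expressions are bounded by $Cy^{-\sigma}$ and $C$. They are
supported in the unit cylinders, so by \eqref{tr1} they contribute at most $CA_0$.

\emph{The flux and the force.} Split $Q_0$ into the shells $S_i=Q_i\setminus Q_{i+1}$ for $i<k-1$
and $S_{k-1}=Q_{k-1}$. On $S_i$ we have $\rho\ge r_{i+1}$, so $\varphi\le Cr_i^{-n}$ and
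$|\nabla\varphi|\le Cr_i^{-n-1}$ there. At a fixed time, $\varphi$ is constant on each sphere
$\partial B(s)$. Subtracting this constant and integrating by parts gives
\[
\int_{B(s)}u\cdot\nabla\varphi=\int_{B(s)}h\cdot\nabla\varphi=0\qquad\text{for every }s>0 .
\]
Each time slice of $S_i$ is a ball or an annulus centred at $0$. On $S_i$ we may therefore replace
$J$ by $J-c_1(t)u-c_2(t)h$. Since $|Q_i|=Cr_i^{n+2\alpha}$, the shell $S_i$ contributes at most
\[
Cr_i^{2\alpha-1}\Phi_i+Cr_i^{2\alpha}\|u\|_{3;i}\|f\|_{3/2;i}\le Cr_i^\sigma\Phi_i+CF_iA_i^{1/2}.\qedhere
\]
\end{proof}

We shall use the discrete Gronwall lemma: if $b_k,\beta_k\ge0$ and
$b_k\le L+\sum_{j<k}\beta_jb_j$ for all $k\ge0$, then induction gives
$b_k\le L\prod_{j<k}(1+\beta_j)\le L\exp\sum_{j<k}\beta_j$. Put
\[
m_k=\max_{i\le k}A_i^{1/2},\qquad \Lambda=A_0^{1/2}+[p]_{3/2;0}+\sum_{i\ge0}F_i .
\]

\begin{prop}\label{prop:main}
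There is $C_0=C_0(n,\alpha)\ge1$ such that, for every suitable weak solution and every $k\ge0$,
\begin{equation}\label{main}
m_k\le C_0\Lambda\exp\Big(C_0\sum_{j<k}E_j^{1/2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Choose for $c_1$ and $c_2$ the means of $|w|^2+2p$ and $-2u\cdot h$ over $B_i$. Both $|w|^2$ and
$u\cdot h$ are linear in $w\otimes w$, so H\"older's inequality and \eqref{osc} give
\[
r_i^\sigma\Phi_i\le Cm_i\big(E_i^{1/2}m_i+r_i^\sigma[p]_{3/2;i}\big).
\]
Apply Lemma \ref{lem:p} with $q=\ell=3/2$, for which $\lambda=\sigma-2\alpha/3$. Multiplying by
$r_i^{2\alpha/3}$ and using \eqref{osc} again, we find
\begin{equation}\label{pi}
r_i^\sigma[p]_{3/2;i}\le Cr_i^{2\alpha/3}\Lambda+C\sum_{j<i}(r_i/r_j)^{2\alpha/3}E_j^{1/2}m_j .
\end{equation}
Insert these bounds in \eqref{energy} and sum the geometric series in $i$. As $A_0\le m_k\Lambda$,
\[
A_k\le Cm_k\Big(\Lambda+\sum_{j<k}E_j^{1/2}m_j\Big).
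\]
The right side is nondecreasing in $k$, so it also bounds $m_k^2$. Hence
\[
m_k\le C\Lambda+C\sum_{j<k}E_j^{1/2}m_j,
\]
and Gronwall's lemma gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $z_0\in Q(1/2)$. Then $Q(z_0,1/2)\subset Q(1)$, because $2\alpha>1$. Consider the solution
rescaled from $Q(z_0,1/2)$. If $\varepsilon_1\le1$, then \eqref{N} and \eqref{EA} give
$\Lambda\le C_\gamma\varepsilon_1^{1/2}$ for this solution, with $C_\gamma=C(n,\alpha,\gamma)$. Put
$C_1=C_0\exp\big(C_0/(1-2^{-\sigma})\big)$ and take $\varepsilon_1$ so small that $C_1\Lambda\le1$.

If $m_j\le1$ for all $j<k$, then $E_j^{1/2}\le r_j^\sigma$ for these $j$ by \eqref{EA}, and
\eqref{main} gives $m_k\le C_1\Lambda\le1$. By induction, $m_k\le C_1\Lambda$ for all $k$. For the
original solution this implies
\[
\fint_{Q(z_0,r_{k+1})}|w|^2\le CC_\gamma^2\,\varepsilon_1\qquad\text{for all }k\ge0 .
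\]
The right side is at most $1$ if $\varepsilon_1$ is small. Lebesgue's differentiation theorem gives
$|w(z_0)|\le1$ for almost every $z_0\in Q(1/2)$.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
Define $\varepsilon_2$ by $C_0\sqrt{2\varepsilon_2}=\frac\sigma2\log2$. After rescaling we may assume
that $\I\supset(-1,0)$ and $E_j\le2\varepsilon_2$ for all $j\ge0$. The number $\Lambda$ is finite by
\eqref{EA}. From \eqref{main} and then \eqref{pi},
\[
m_k\le C_0\Lambda r_k^{-\sigma/2},\qquad r_k^\sigma[p]_{3/2;k}\le C\Lambda r_k^{-\sigma/2}.
\]
The solution rescaled from $Q_k$ therefore has
\[
N\le r_k^{2\sigma}A_k+Cr_k^{2\sigma}[p]_{3/2;k}+r_k^{\sigma+\gamma}\|f\|_{\gamma,\R^n\times\I}
\longrightarrow0\qquad(k\to\infty).
\]
By Theorem \ref{thm1}, $w$ is bounded on $Q_{k+1}$ for large $k$. This finishes the proof if $\I$
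ends at $0$.

If $0\in\I$, we move the cylinder slightly forward in time. By the above, we may rescale so that $N$
and $\|f\|_{\gamma,\R^n\times\I}$ are at most any given $\varepsilon>0$. Use \eqref{LEI} with
$\varphi=\zeta(|x|)\zeta(y)\chi_\delta(t)$, where $\chi_\delta$ increases from $0$ to $1$ within
$(-\delta,0)$. The term containing $\chi_\delta'$ is at most $N$. For $t<\delta$, the other terms on
the right are bounded by the integral over $(-\delta,\delta)$ of a fixed integrable function. Thus
\[
\sup_{0<t<\delta}\int_{B(1/2)}|w|^2\le\varepsilon+o(1)\qquad(\delta\to0).
\]
The dissipation and pressure integrals depend continuously on the cylinder. For small $\delta$, the
solution rescaled from $Q((0,\delta),1/2)$ therefore has $N\le C\varepsilon$. Taking
$C\varepsilon\le\varepsilon_1$, we conclude that $w$ is bounded on $Q((0,\delta),1/4)$, which is a
neighbourhood of the origin.
\end{proof}

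\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2} it suffices to show that $E_k\to0$. After rescaling, $\I\supset(-1,0)$ and
$r_i^\sigma\|u\|_{q,\ell;i}\le\varepsilon$ for all $i$, where $\varepsilon$ is as small as we wish.
This time we choose $c_1=2\overline p_i$ and $c_2=0$, so that
\begin{equation}\label{flux2}
\Phi_i\le C\fint_{Q_i}|u|\,\big(|w|^2+|p-\overline p_i|\big).
\end{equation}

(1) Lowering $\ell$, we may assume $n/\ell+2\alpha/q=2\alpha$. Then $1<\ell<\infty$. Let $q',\ell'$
be the conjugate exponents. Lemma \ref{lem:sob} applies to $(2q',2\ell')$ and gives
$\|w\otimes w\|_{q',\ell';j}\le CA_j$. The same interpolation on $\R^n$ gives
$T\in L^{q'}(I_0;L^{\ell'}(\R^n))$. For almost every $t$, the function $p-\mathcal RT$ is harmonic
and lies in $L^{3/2}(\R^n)$, so it vanishes. Hence $\Pi:=[p]_{q',\ell';0}$ is finite.

Put $b_j=r_j^\sigma A_j$. In Lemma \ref{lem:p} for the pair $(q',\ell')$ we have
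$\lambda\le\sigma$. Multiplying by $r_i^{\sigma-\lambda}$ gives
$r_i^\sigma[p]_{q',\ell';i}\le C\Pi+C\sum_{j<i}b_j$. By \eqref{flux2} and H\"older's inequality,
\[
r_i^\sigma\Phi_i\le C\varepsilon r_i^{-\sigma}\Big(\Pi+\sum_{j\le i}b_j\Big).
\]
Multiply \eqref{energy} by $r_k^\sigma$, and use $\sum_{i<k}(r_k/r_i)^\sigma\le C$ and
$r_k^\sigma A_i^{1/2}\le1+b_i$. We obtain
\[
b_k\le L+C\sum_{j<k}(\varepsilon+F_j)\,b_j
\]
with $L<\infty$ independent of $k$. Since $\sum F_j<\infty$, Gronwall's lemma gives
$b_k=O(e^{C\varepsilon k})$. Thus $E_k\le r_k^\sigma b_k\to0$ once $C\varepsilon<\sigma\log2$.

(2) We may assume $M\ge1$ and $r_i^\sigma\|w\|_{1,\infty;i}\le3M$ for all $i$. The inequality
$\|g\|_{3;i}^3\le\|g\|_{1,\infty;i}\|g\|_{\infty,2;i}^2$ gives
\[
\|u\|_{3;i}^3\le C\varepsilon r_i^{-\sigma}m_i^2,\qquad\|w\|_{3;i}^3\le CMr_i^{-\sigma}m_i^2 .
\]
Put $b_i=1+[p]_{3/2;0}^{3/2}+m_i^2$, a nondecreasing sequence. In Lemma \ref{lem:p} with
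$q=\ell=3/2$ we have $\lambda=(2\sigma-1)/3$, so
\[
r_i^\lambda[p]_{3/2;i}\le C(Mb_i)^{2/3}\sum_{j\le i}r_j^{-1/3},
\qquad\text{and hence}\qquad [p]_{3/2;i}\le C(Mr_i^{-\sigma}b_i)^{2/3}.
\]
Now \eqref{flux2} gives $r_i^\sigma\Phi_i\le C\varepsilon^{1/3}M^{2/3}b_i$, and \eqref{energy} gives
\[
b_k\le Cb_0+C\sum_{i<k}\big(\varepsilon^{1/3}M^{2/3}+F_i\big)b_i .
\]
If $\varepsilon M^2$ is small, Gronwall's lemma yields $A_k\le b_k=O(r_k^{-\sigma})$, and again
$E_k\to0$.
\end{proof}

\appendix
\section{Proof of the trace inequalities}\label{app}

By scaling it is enough to prove \eqref{tr2} for $k=0$. Write $B=B(1)$, $B^*=B^*(1)$ and
$D=\int_{B^*}y^{-\sigma}|\nabla^*v^*|^2$. For $0<y<1$, the Cauchy--Schwarz inequality gives
\[
|v^*(x,y)-v(x)|^2\le\int_0^1s^{-\sigma}|\partial_sv^*(x,s)|^2\,ds .
\]
Integrating against $y^{-\sigma}$, which is integrable because $\sigma<1$, we get
\begin{equation}\label{A1}
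\int_{B^*}y^{-\sigma}|v^*-c|^2\le C\int_B|v-c|^2+CD\qquad\text{for every constant }c .
\end{equation}
The choice $c=0$ is \eqref{tr1}.

Now let $c$ be the mean of $v^*$ over $B^*$. Since $y^{-\sigma}\ge1$ on $B^*$, the ordinary trace and
Poincar\'e inequalities give $\int_B|v-c|^2\le CD$. The left side of \eqref{A1} is then at most
$CD$. Extend $v^*-c$ to $1<|x|<2$ by the reflection $x\mapsto x/|x|^2$. Multiply it by a cut-off that
equals $1$ on $B\times(0,\frac12)$ and vanishes for $|x|\ge2$ and for $y\ge1$. The resulting function
$V$ has trace $v-c$ on $B$, and $\int y^{-\sigma}|\nabla^*V|^2\le CD$. By \eqref{min} and the Sobolev
embedding $\dot H^\alpha(\R^n)\subset L^{2^*}(\R^n)$, we have $\|v-c\|_{L^{2^*}(B)}^2\le CD$. This
proves \eqref{tr2}.

\end{document}
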